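\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\pow}{Pow}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On finite simple groups with chordal power graph:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brachter and Kaja determined the finite simple groups whose power graph is chordal. We give a short proof of their theorem. Such a group cannot be generated by the centralizers of two commuting elements of distinct prime orders. Applied to a highest root element, this observation replaces the family-by-family analysis of the Chevalley and Steinberg groups with one argument. The proof relies on the classification of finite simple groups, but needs no Diophantine results and no computer calculations.
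\end{abstract}

\section{Introduction}

Many relations between the elements of a finite group can be recorded in a graph, and one may ask what the shape of that graph says about the group. Cameron's survey~\cite{cameron} describes this area. Our subject is the \emph{power graph} $\pow(G)$, in which two distinct elements of $G$ are adjacent when one is a power of the other.

A \emph{hole} in a graph is an induced cycle with at least four vertices, and a graph without holes is \emph{chordal}. Following~\cite{bk}, we call $G$ \emph{power-chordal} when $\pow(G)$ is chordal. Cameron asked for a description of these groups. Manna, Cameron and Mehatari studied the nilpotent case~\cite{mcm}, as well as the simple groups whose power graph is a cograph~\cite{cmm}. The power-chordal simple groups were classified by Brachter and Kaja; see also the contemporaneous work of Manna and Mehatari~\cite{mm}.

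To state the result, call a positive integer \emph{admissible} if it divides $p^ar$ for some distinct primes $p,r$ and some $a\geq 1$. Equivalently, it has at most two prime divisors, of which at most one is repeated.

\begin{thm}[{Brachter and Kaja~\cite[Theorem 1.1]{bk}}]\label{thm:main}
Up to isomorphism, the power-chordal finite simple groups are exactly
\begin{enumerate}
\item the cyclic groups of prime order,
\item $\alt(5)$, $\alt(6)$, $\alt(7)$ and $\psl_3(4)$,
\item the groups $\psl_2(q)$, $q\geq 5$, for which both numbers $(q\pm1)/\gcd(q-1,2)$ are admissible,
\item the groups $\sz(q)$, $q=2^{2n+1}\geq 8$, for which $q-1$ and both numbers $q\pm 2^{n+1}+1$ are admissible.
\end{enumerate}
\end{thm}

Most of the work lies in excluding the other groups of Lie type. In~\cite{bk} the linear, symplectic, unitary, orthogonal and exceptional groups are treated in turn, using subgroup embeddings, orders of tori, Mih\u{a}ilescu's solution of Catalan's conjecture, and computer checks over small fields. Recently Manna~\cite{manna} classified the simple groups with chordal enhanced power graph, which gives a second route to these exclusions. That proof also proceeds family by family, with separate matrix calculations for $\mathrm{SL}_3$, $\mathrm{Sp}_4$ and $\mathrm{SU}_3$, additional arguments over the fields of order $2$ and $4$, and an appeal to Mih\u{a}ilescu's theorem.

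We start from a criterion of Brachter and Kaja, which we reprove in the following form: in a power-chordal group, two commuting subgroups of distinct prime orders have nested normalizers. Earlier proofs verify that this fails by working out conjugates or centralizers in individual groups. Our simplification is to read it as a statement about generation. In a simple group, it forces the two centralizers to lie in a common proper subgroup. Now let $x$ be a highest root element in a group of Lie type, and let $y$ be a semisimple element of prime order centralizing the highest and the lowest root subgroup. Then $C_G(x)$ contains the maximal unipotent subgroup $U$, while $C_G(y)$ contains the lowest root subgroup, and these two subgroups generate $G$. Among the simple Chevalley and Steinberg groups, the construction of $y$ fails only for $\psl_2(q)$, $\psl_3(2)$ and $\psl_3(4)$, which explains why these groups appear in the theorem. The Ree groups, the Tits group and the sporadic groups are then excluded by a short Sylow argument and known subgroups.

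\section{Preliminaries}

\subsection{Notation}

Groups are finite, except for algebraic groups, which are printed in boldface. For $H\leq G$ the graph $\pow(H)$ is an induced subgraph of $\pow(G)$, so subgroups of power-chordal groups are power-chordal. A \emph{partition} of $G$ is a set of subgroups such that every non-identity element lies in exactly one of them. We write $|G|_3$ for the order of a Sylow $3$-subgroup, and $[2^k].L$ for a group having a normal subgroup of order $2^k$ with quotient $L$.

\subsection{Finite simple groups}\label{sec:prelim}

\begin{thm}[Classification of finite simple groups, see~\cite{wilson}]\label{thm:cfsg}
Every non-abelian finite simple group is an alternating group, a Chevalley group, a Steinberg group (type ${}^2A_n$, ${}^2D_n$, ${}^3D_4$ or ${}^2E_6$), a Suzuki group, a Ree group (type ${}^2G_2$ or ${}^2F_4$), the Tits group ${}^2F_4(2)'$, or one of $26$ sporadic groups.
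\end{thm}

\begin{thm}[{\cite[Satz II.8.5]{huppert}, \cite[Theorem XI.3.10]{hb}}]\label{thm:partitions}
For $q\geq4$ a power of the prime $p$, the group $\psl_2(q)$ has a partition into Sylow $p$-subgroups and cyclic subgroups of orders $(q\pm1)/\gcd(q-1,2)$. For $q=2^{2n+1}\geq 8$, the group $\sz(q)$ has a partition into Sylow $2$-subgroups and cyclic subgroups of orders $q-1$ and $q\pm2^{n+1}+1$. All of these orders occur.
\end{thm}

A simple Chevalley or Steinberg group $G$ over $\mathbb F_q$, of characteristic $p$, is the subgroup $O^{p'}(\mathbf G^F)$ generated by the $p$-elements of $\mathbf G^F$, where $\mathbf G$ is a simple algebraic group of adjoint type and $F$ is a Frobenius endomorphism. Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup $\mathbf B$. This gives an irreducible root system $\Phi$ with simple roots $\Pi$ and root subgroups $\mathbf U_\beta\cong(\overline{\mathbb F}_p,+)$. We have $F(\mathbf U_\beta)=\mathbf U_{\rho(\beta)}$ for an isometry $\rho$ of $\Phi$ preserving $\Pi$. Put
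\[
U:=\langle\mathbf U_\beta\mid\beta>0\rangle^F,\qquad H:=G\cap\mathbf T .
\]
We use four textbook facts, valid for all $q$; see~\cite[Chapters 1 and 2]{gls} or~\cite[Chapters 11, 12 and 22--26]{mt}.
\begin{enumerate}
\item[(L1)] If $\rho(\beta)=\beta$, then $U_\beta:=\mathbf U_\beta^F$ is an elementary abelian subgroup of $G$ of order $q$. The group $H$ normalizes $U_\beta$ and $U$.
\item[(L2)] If $\gamma\neq-\beta$ and no $i\beta+j\gamma$ with integers $i,j\geq1$ is a root, then $\mathbf U_\beta$ and $\mathbf U_\gamma$ centralize each other.
\item[(L3)] Every subgroup of $G$ containing $UH$ is a standard parabolic subgroup $G\cap\mathbf P_I$ for a $\rho$-invariant set $I\subseteq\Pi$. Here $\mathbf P_\Pi=\mathbf G$, and $\mathbf P_I\cap\mathbf U_{-\beta}=1$ for each positive root $\beta$ outside the span of $I$.
\item[(L4)] If $J\subseteq\Pi$ is non-empty and $\rho$-invariant, then the subgroup $L_J:=O^{p'}(\langle\mathbf U_{\pm\beta}\mid\beta\in J\rangle^F)$ of $G$ is a central product of one or more (possibly solvable) groups of Lie type. In particular, it is not a $p$-group.
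\end{enumerate}

\section{Induced cycles in power graphs}

Adjacency in $\pow(G)$ means that the two cyclic subgroups generated are comparable under inclusion. This gives holes a familiar zigzag shape (cf.~\cite{cmm,bk}).

\begin{lem}\label{lem:zigzag}
The subgroups generated by the vertices of a hole in $\pow(G)$ can be listed in cyclic order as
\[
Z_1>W_1<Z_2>W_2<\dots<Z_k>W_k<Z_1\qquad(k\geq2),
\]
with no further inclusions among them. Each $W_i$ is non-trivial, and no $Z_i$ has prime power order. In particular, a group whose elements all have prime power order is power-chordal.
\end{lem}

\begin{proof}
Two generators of one cyclic subgroup have the same closed neighborhood, so they cannot both lie on a hole. Two consecutive inclusions in the same direction would give a chord, so the directions alternate. Finally, with indices modulo $k$, the groups $W_{i-1}$ and $W_i$ are incomparable subgroups of the cyclic group $Z_i$. Hence they are non-trivial and $|Z_i|$ is not a prime power.
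\end{proof}

\subsection{Cyclic groups \& partitions}

The next lemma accounts for all the arithmetic in Theorem~\ref{thm:main}. Its first part is known from~\cite{mcm}.

\begin{lem}\label{lem:positive}
\leavevmode
\begin{enumerate}
\item A cyclic group is power-chordal if and only if its order is admissible.
\item A group with a partition is power-chordal if and only if all members of the partition are.
\end{enumerate}
\end{lem}

\begin{proof}
In a cyclic group, inclusion of subgroups is divisibility of orders. An inadmissible order is divisible by $prs$ or by $p^2r^2$, with $p,r,s$ distinct primes. Then elements of orders $p,pr,r,rs,s,sp$, respectively $p,p^2r,r,pr^2$, form a hole. If the order divides $p^ar$, then the subgroups not of prime power order have orders $p^ir$ and form a chain. So the incomparable subgroups $Z_1,Z_2$ of Lemma~\ref{lem:zigzag} do not exist.

For the second part, adjacent non-identity elements belong to the same member of the partition. A hole is connected and avoids the identity, so it lies in a single member.
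\end{proof}

\subsection{Commuting elements \& normalizers}

All other holes that we need come from the following variant of the criterion in~\cite[Section 3.3]{bk}. The proof by minimum degree follows~\cite[Lemma 2.5]{manna}.

\begin{lem}\label{lem:nested}
Let $G$ be power-chordal, and let $X,Y\leq G$ have distinct prime orders and centralize each other. Then $N_G(X)\leq N_G(Y)$ or $N_G(Y)\leq N_G(X)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the bipartite graph in which a conjugate of $X$ is joined to a conjugate of $Y$ when they centralize each other. If $g\in N_G(X)\setminus N_G(Y)$, then $Y$ and $Y^g$ are two neighbors of $X$, and the same holds with $X$ and $Y$ exchanged. Suppose that both inclusions fail. As $G$ acts on $\Delta$ by conjugation, every vertex has degree at least $2$. So $\Delta$ contains a cycle $W_1,\dots,W_k$ with $k\geq4$.

The products $W_iW_{i+1}$ are cyclic of order $|X||Y|$. The only subgroups of prime order in $W_iW_{i+1}$ are $W_i$ and $W_{i+1}$, and in particular these products are pairwise distinct. Thus generators of
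\[
W_1,\ W_1W_2,\ W_2,\ W_2W_3,\ \dots,\ W_k,\ W_kW_1
\]
form a hole in $\pow(G)$, a contradiction.
\end{proof}

We draw two consequences, one for root elements and one for involutions.

\begin{cor}\label{cor:generation}
Let $G$ be simple and power-chordal, and let $x,y\in G$ be commuting elements of distinct prime orders. Then $\langle C_G(x),C_G(y)\rangle\neq G$.
\end{cor}

\begin{proof}
Both centralizers lie in the larger of $N_G(\langle x\rangle)$ and $N_G(\langle y\rangle)$, which is a proper subgroup because $G$ is simple.
\end{proof}

\begin{cor}\label{cor:involution}
Let $G$ be power-chordal and let $C$ be the centralizer of an involution $t$. Suppose that $C$ has subgroups of order $3$, none of them normal in $C$. Then $N_G(Y)\leq C$ for each such subgroup $Y$, and $|C|_3=|G|_3$.
\end{cor}

\begin{proof}
Since $C=N_G(\langle t\rangle)$ does not normalize $Y$, Lemma~\ref{lem:nested} gives $N_G(Y)\leq C$. Let $R$ be a Sylow $3$-subgroup of $G$ containing $Y$, and let $Y_0\leq Z(R)$ have order $3$. Then $Y_0\leq N_G(Y)\leq C$, and therefore $R\leq N_G(Y_0)\leq C$.
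\end{proof}

\section{Simple groups with chordal power graph}\label{sec:simple}

\subsection{Alternating groups}

The property of involutions in $\alt(7)$ used below is noted in~\cite{bk}, and the pair of elements in $\alt(8)$ appears in~\cite{manna}.

\begin{lem}\label{lem:alt}
The group $\alt(n)$ is power-chordal precisely for $n\leq7$.
\end{lem}

\begin{proof}
By passing to subgroups, it is enough to consider $n=7$ and $n=8$. In $\alt(7)$, a cyclic subgroup not of prime power order is generated by an element of cycle type $(3,2,2)$. Such a subgroup is determined by its involution, whose fixed points form the support of the $3$-cycle. In a hole as in Lemma~\ref{lem:zigzag}, all $Z_i$ would have order $6$, and one of $W_1,W_k$ would have order $2$. That subgroup would lie in two different $Z_i$, which is impossible.

In $\alt(8)$ take $X=\langle(1\,2\,3)\rangle$ and $Y=\langle(4\,5)(6\,7)\rangle$. Then $(4\,5\,6)$ normalizes $X$ but not $Y$, and $(1\,8)(4\,5)$ normalizes $Y$ but not $X$. Now apply Lemma~\ref{lem:nested}.
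\end{proof}

\subsection{The examples of Lie type}

\begin{lem}\label{lem:examples}
The group $\psl_3(4)$ is power-chordal. A simple group $\psl_2(q)$ or $\sz(q)$ is power-chordal if and only if the corresponding numbers in Theorem~\ref{thm:main} are admissible.
\end{lem}

\begin{proof}
The element orders of $\psl_3(4)$ are $1,2,3,4,5,7$~\cite{atlas}, so Lemma~\ref{lem:zigzag} applies. It also applies to the Sylow subgroups in the partitions of Theorem~\ref{thm:partitions}. The remaining members of these partitions are cyclic, and Lemma~\ref{lem:positive} gives the claim.
\end{proof}

\subsection{Chevalley \& Steinberg groups}

This is the main step. The properties of the highest root that enter are standard Lie theory, and we include their short proofs.

\begin{lem}\label{lem:lie}
Let $G$ be a simple Chevalley or Steinberg group other than $\psl_2(q)$, $\psl_3(2)$ and $\psl_3(4)$. Then $G$ is not power-chordal.
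\end{lem}

\begin{proof}
In the notation of Section~\ref{sec:prelim}, let $\alpha$ be the highest root of $\Phi$. It is long, it is fixed by $\rho$, and every simple root occurs in it with positive coefficient.

\medskip\noindent\emph{Step 1: $U$ and $U_{-\alpha}$ generate $G$.}
By (L1), $H$ normalizes $K:=\langle U,U_{-\alpha}\rangle$. So $KH=G\cap\mathbf P_I$ for some $I$, by (L3). As $1\neq U_{-\alpha}\leq\mathbf P_I$, the root $\alpha$ lies in the span of $I$, which forces $I=\Pi$. Hence $K$ is normal in $KH=G$, and $K=G$ by simplicity.

\medskip\noindent\emph{Step 2: some $y\in G$ of prime order different from $p$ centralizes $U_\alpha$ and $U_{-\alpha}$.}
Let $J$ be the $\rho$-invariant set of simple roots orthogonal to $\alpha$. In the extended Dynkin diagram, the node $-\alpha$ has two neighbors in type $A_n$ with $n\geq2$, and one neighbor in all other types. Type $A_1$ is excluded, so $J$ is non-empty unless $\Phi$ has type $A_2$.

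Suppose that $J$ is non-empty. For $\beta\in J$ and non-zero integers $i,j$, the vector $i\alpha+j\beta$ is longer than $\alpha$ and so is not a root. By (L2), $L_J$ centralizes $U_{\pm\alpha}$, and by (L4) we can choose $y$ in $L_J$.

In type $A_2$, put $\varepsilon=1$ if $G=\psl_3(q)$ and $\varepsilon=-1$ if $G=\psu_3(q)$, using the antidiagonal Hermitian form in the second case. The elements of $U_\alpha$ and $U_{-\alpha}$ are represented by matrices of the form $1+cE_{13}$ and $1+cE_{31}$. These commute with $d:=\diag(\lambda,\lambda^{-2},\lambda)$, where $\lambda\in\mathbb F_{q^2}^\times$ has order $q-\varepsilon$. The matrix $d$ represents an element of $G$ of order prime to $p$. It is scalar only if $q-\varepsilon$ divides $3$, that is, for $\psl_3(2)$, $\psl_3(4)$ and the solvable group $\psu_3(2)$. So a power of its image serves as $y$.

\medskip
Now take $1\neq x\in U_\alpha$. It has order $p$ and commutes with $y$. Since $\alpha$ is the highest root, (L2) gives $U\leq C_G(x)$. Hence
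\[
\langle C_G(x),C_G(y)\rangle\geq\langle U,U_{-\alpha}\rangle=G,
\]
and Corollary~\ref{cor:generation} shows that $G$ is not power-chordal.
\end{proof}

\subsection{Ree groups \& the Tits group}

\begin{lem}\label{lem:ree}
Neither the Tits group nor any simple Ree group is power-chordal.
\end{lem}

\begin{proof}
The Tits group lies in every ${}^2F_4(q)$ and contains $\psl_3(3)$~\cite{atlas,wilson}, which is covered by Lemma~\ref{lem:lie}. For $G={}^2G_2(q)$ with $q=3^{2n+1}\geq27$ we have $|G|_3=q^3$, and an involution has centralizer $C\cong C_2\times\psl_2(q)$~\cite{ward}. This centralizer has no normal subgroup of order $3$, and $|C|_3=q$. So Corollary~\ref{cor:involution} excludes $G$.
\end{proof}

\subsection{Sporadic groups}

All subgroups and orders quoted here can be found in the \textsc{Atlas}~\cite{atlas} or in~\cite[Section 5.3]{gls}. The reduction by means of $\mathrm M_{11}$ is taken from~\cite{cmm,bk}.

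\begin{lem}\label{lem:sporadic}
No sporadic simple group is power-chordal.
\end{lem}

\begin{proof}
Each group $G$ below has an involution with the indicated centralizer $C$.
\[
\begin{array}{l|l|c|c}
G & C & |C|_3 & |G|_3\\ \hline
\mathrm M_{11} & [2].\sym(4) & 3 & 3^2\\
\mathrm M_{22} & [2^4].\sym(4) & 3 & 3^2\\
\mathrm J_2 & [2^5].\alt(5) & 3 & 3^3\\
\mathrm J_3 & [2^5].\alt(5) & 3 & 3^5\\
\mathrm{He} & [2^7].\psl_3(2) & 3 & 3^3\\
\mathrm{Ru} & [2^{11}].\sym(5) & 3 & 3^3\\
\mathrm{Th} & [2^9].\alt(9) & 3^4 & 3^{10}
\end{array}
\]
None of the displayed quotients has a normal subgroup of order $3$, so neither does $C$. Since $1<|C|_3<|G|_3$, Corollary~\ref{cor:involution} excludes these groups. It also excludes $\mathrm J_1$. There $C\cong C_2\times\alt(5)$ has no element of order $15$, so it cannot contain the normalizer $\sym(3)\times D_{10}$ of a subgroup of order $3$.

The other eighteen groups contain $\mathrm M_{11}$, as the following inclusions show:
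\begin{align*}
\mathrm M_{11}&<\mathrm M_{12},\ \mathrm M_{23},\ \mathrm{HS},\ \mathrm{McL},\ \mathrm{O'N},\ \mathrm{Ly},\\
\mathrm M_{12}&<\mathrm{Suz},\ \mathrm{Fi}_{22},\\
\mathrm M_{12}<\alt(12)&<\mathrm{HN},\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathrm B,\ \mathrm M,\\
\mathrm M_{23}&<\mathrm M_{24},\ \mathrm{Co}_1,\ \mathrm{Co}_2,\ \mathrm{Co}_3,\ \mathrm J_4.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed groups are power-chordal by Lemmas~\ref{lem:zigzag}, \ref{lem:alt} and~\ref{lem:examples}. Conversely, let $G$ be non-abelian, simple and power-chordal. By Theorem~\ref{thm:cfsg} and Lemmas~\ref{lem:alt}, \ref{lem:lie}, \ref{lem:ree} and~\ref{lem:sporadic}, it is one of $\alt(5)$, $\alt(6)$, $\alt(7)$, $\psl_3(2)$, $\psl_3(4)$, $\psl_2(q)$ and $\sz(q)$. We have $\psl_3(2)\cong\psl_2(7)$ and $\psl_2(4)\cong\alt(5)$, and Lemma~\ref{lem:examples} supplies the conditions on $q$.
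\end{proof}

\section{Beyond power graphs}

The \emph{enhanced power graph} of $G$ joins two distinct elements when they generate a cyclic group. Choose one generator for each vertex of the graph $\Delta$ in the proof of Lemma~\ref{lem:nested}. As observed in~\cite[Lemma 2.5]{manna}, these generators induce a copy of $\Delta$ in the enhanced power graph, so a shortest cycle of $\Delta$ is a hole there. Thus Lemma~\ref{lem:nested} also holds for groups with chordal enhanced power graph.

Apart from the conditions on $q$ in Lemma~\ref{lem:examples}, every exclusion in Section~\ref{sec:simple} uses chordality only through Lemma~\ref{lem:nested} and passage to subgroups. The same proof therefore gives the necessity part of~\cite[Theorem 1.1]{manna}, whose converse is due to Bubboloni, Fumagalli and Praeger~\cite{bfp}.

\begin{cor}[Manna]
A non-abelian finite simple group with chordal enhanced power graph is isomorphic to $\alt(7)$, $\psl_3(4)$, $\psl_2(q)$ or $\sz(q)$ for some $q$.
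\end{cor}

\end{document}
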